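\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\whPhi}{\widehat{\Phi}}
\newcommand{\ol}{\overline}
\newcommand{\olw}{{\overline{\omega}}}
\newcommand{\olB}{{\overline{B}}}
\newcommand{\GLtr}{\mathrm{GL}^+(2,\mathbb{R})}
\newcommand{\wtGL}{\widetilde{\mathrm{GL}}^+\!(2,\mathbb{R})}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
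\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\begin{document}

\title[Two slopes, tilts, and stability conditions]{Two slopes, tilts, and stability conditions on elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of Lo's theorem that the relative Fourier--Mukai transform on a Weierstra{\ss} elliptic surface matches two explicit families of Bridgeland stability conditions. Earlier proofs establish the Bridgeland stability of sheaves on fibers and then invoke the classification of geometric stability conditions. We replace both steps with one inequality for torsion-free sheaves, which follows from Bogomolov's inequality and the intermediate value theorem. No integrality or large volume hypothesis is needed, and the same argument yields Lo's correspondence of polynomial stability conditions.
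\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
On an elliptic curve, the Fourier--Mukai transform rotates the central charge $-\deg+i\rk$ by a right angle and preserves semistability. On a Weierstra{\ss} elliptic surface $X$ there is a relative Fourier--Mukai transform $\Phi$, and there is a Bridgeland stability condition $\sigma_{\omega,B}$, with central charge $Z_{\omega,B}$, for every pair of $\RR$-divisors $\omega,B$ with $\omega$ ample. Lo \cite{Lo} found families of solutions to the numerical equation
\begin{equation}\label{eq:num}
Z_{\omega,B}(\Phi E)=T\,Z_{\olw,\olB}(E)\quad\text{for all }E\in D^b(X),
\end{equation}
where $T\in\GLtr$. Under an integrality assumption, he proved that they lift to an equation of stability conditions
\begin{equation}\label{eq:main}
\Phi\cdot\sigma_{\olw,\olB}=\sigma_{\omega,B}\cdot(T,g).
\end{equation}
This is \cite[Theorem 11.7]{Lo}, the theorem from which that article derives its results on mini-walls, moduli spaces, autoequivalence groups and Gepner equations. We give an elementary proof of the following statements.
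\begin{itemize}
\item[(i)] Every solution of \eqref{eq:num} lifts to a solution of \eqref{eq:main} (Theorem \ref{thm:main}).
\item[(ii)] In particular, \cite[Theorem 11.7]{Lo} holds, even without its integrality assumption (Corollary \ref{cor:Lo}).
\item[(iii)] The polynomial stability conditions at the ends of Lo's two families also correspond under $\Phi$ (Theorem \ref{thm:poly}). This is the main result of \cite[Section 10]{Lo}.
\end{itemize}

\subsection{Earlier proofs}
Lo's theorem was extended to more divisors by Lo and Martinez \cite{LM}, and to more elliptic surfaces by Yoshioka \cite[Proposition 2.3]{Yo}, in both cases under lower bounds on the volume. The three proofs have the same two steps.

The first step shows that the sheaves on fibers which $\Phi$ sends to shifts of skyscraper sheaves are Bridgeland stable. The integrality and volume hypotheses are used here. For integral fibers they can be avoided by a result of Mizuno and Yoshida \cite[Proposition 3.4]{MY}, so that (i) can also be assembled from the literature; our contribution is the proof.

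The second step is Bridgeland's theorem that a stability condition in which all skyscraper sheaves are stable of phase $1$ is determined by its central charge (\cite[Lemma 10.1, Proposition 10.3]{SCK3}, \cite[Lemma 6.20]{MS}). This requires an analysis of an unknown heart by means of Jordan--H\"older factors, Serre duality and locally free resolutions. In the form used in \cite{Lo,LM}, it also assumes the support property.

Neither step appears below, and we never test a particular object for Bridgeland stability. We compare the two known hearts directly. Each is a tilt of $\Coh(X)$ at a torsion class, and everything comes down to showing that $M\mapsto H^1(\Phi M)$ sends one torsion class into the other. The new ingredient is the following observation. Suppose that the subsheaves of a torsion-free sheaf are nonpositive for one slope function, and that its quotients are nonnegative for another. Then the sheaf is built from semistable sheaves of slope zero for intermediate slope functions, and Bogomolov's inequality applies to each of these.

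\subsection{Outline and summary}
Section \ref{sec:prelim} states the standard facts that we use. Section \ref{sec:tilts} contains a formal lemma on tilts, the observation above, and the resulting inequality. Section \ref{sec:ell} recalls the properties of $\Phi$. We prove (i) and (ii) in Section \ref{sec:Bri}, and (iii) in Section \ref{sec:poly}. No result of \cite{Lo} is used. The abstract results of \cite{Lo} on stability without the Harder--Narasimhan property are not needed, and we do not reprove them.

Several of our tools are borrowed. Lemma \ref{lem:tilt} is a variant of \cite[Proposition 4.2]{CP} and of Lo's Configuration III. Moving the polarisation along a segment while inducting on the rank is a familiar device from Langer's proof of Bogomolov's inequality \cite[Section 3]{La}. The use of a determinant as a weight function follows Rudakov \cite{Ru} and Lo. The sign of the fiber degree of a sheaf whose transform lies in a single degree was exploited by Bridgeland \cite{FMTes}.

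\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $X$ is a smooth complex projective surface, sheaves are coherent, and divisors are real numerical classes. A \emph{heart} is the heart of a bounded t-structure on $D^b(X)$. For a heart $\Ac$, we write $\Hc^i_\Ac$ for its cohomology functors, and $D^{\le n}_\Ac$, $D^{\ge n}_\Ac$, $D^{[k,n]}_\Ac$ for the objects with cohomology in the indicated degrees. For $\Ac=\Coh(X)$ we write $H^i$ and $D^{\le n}$. The tilt of $\Coh(X)$ at a torsion pair $(\Tc,\Fc)$ is the heart $\Bc=\langle\Fc[1],\Tc\rangle$, for which
\begin{equation}\label{eq:aisle}
D^{\le n}_\Bc=\{E\in D^{\le n}: H^n(E)\in\Tc\}.
\end{equation}

\subsection{Stability conditions}\label{para:stab}
We follow \cite[Sections 3, 5 and 8]{StabTC}. A homomorphism $Z:K(X)\to\CC$ is a \emph{stability function} on a heart if it sends the nonzero objects of that heart into $\RR_{>0}e^{i\pi(0,1]}$.

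Let $(Z,\Pc)$ be a stability condition with slicing $\Pc$. For every $a\in\RR$, the category $\Pc(a,a+1]$ is a heart, and each of its nonzero objects $E$ has a phase $\phi(E)\in(a,a+1]$ with $Z(E)\in\RR_{>0}e^{i\pi\phi(E)}$. Such an $E$ is semistable exactly when $\phi(E')\le\phi(E/E')$ for all $0\ne E'\subsetneq E$ in this heart. In particular, $Z$ and $\Pc(0,1]$ determine $\Pc$. The stable objects are the simple objects of the categories $\Pc(\phi)$.

An element of $\wtGL$ is a pair $(T,g)$, where $T\in\GLtr$ acts on $\CC=\RR^2$ and $g:\RR\to\RR$ is an increasing function with $g(\phi+1)=g(\phi)+1$ and $Te^{i\pi\phi}\in\RR_{>0}e^{i\pi g(\phi)}$. Autoequivalences and such pairs act by
\[
\Phi\cdot(Z,\Pc)=(Z\circ\Phi^{-1},\Phi\Pc),\qquad (Z,\Pc)\cdot(T,g)=(T^{-1}Z,\Pc\circ g).
\]

\subsection{Slope functions}\label{para:slope}
Let $L$ be a nonzero nef divisor. For a nonzero torsion-free sheaf $E$, put $\mu_L(E)=L\,\ch_1(E)/\rk E$. By a \emph{slope function} we mean a function $\nu=\mu_L-\kappa$ with $\kappa\in\RR$. The constant $\kappa$ has no effect on semistability, and a convex combination of slope functions is a slope function. We use two classical facts, stated for nef $\RR$-divisors in \cite[Corollary 2.27, Theorem 5.1]{GKP}.
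\begin{itemize}
\item[(S1)] Every nonzero torsion-free sheaf $E$ has a Harder--Narasimhan filtration for $\nu$. Its first term $A$ is $\nu$-semistable, maximises $\nu$ among nonzero subsheaves of $E$, and has torsion-free quotient $E/A$.
\item[(S2)] (Bogomolov's inequality) Every $\nu$-semistable torsion-free sheaf $A$ satisfies $\ch_1(A)^2\ge 2\rk(A)\,\ch_2(A)$.
\end{itemize}
The inequality in (S2) is unchanged if $\ch$ is replaced by $\ch^B=e^{-B}\ch$.

\subsection{The stability condition $\sigma_{\omega,B}$}\label{para:sigma}
Let $\omega,B$ be divisors with $\omega$ ample, and put $\mu_{\omega,B}=\mu_\omega-\omega B$. Let $\Tc_{\omega,B}$ consist of the sheaves all of whose nonzero torsion-free quotients have $\mu_{\omega,B}>0$. Let $\Fc_{\omega,B}$ consist of the torsion-free sheaves all of whose nonzero subsheaves have $\mu_{\omega,B}\le0$. These form a torsion pair, whose tilt we denote by $\Bc_{\omega,B}$. Then $\sigma_{\omega,B}$ is the stability condition with $\Pc(0,1]=\Bc_{\omega,B}$ and central charge
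\[
Z_{\omega,B}=-\ch_2^B+\tfrac{\omega^2}{2}\ch_0+i\,\omega\,\ch_1^B
\]
(\cite[Section 2]{AB}, \cite[Theorem 6.10]{MS}). Note that $Z_{\omega,B}(\OO_x)=-1$ for a closed point $x$, and that $\Im Z_{\omega,B}\le 0$ on $\Fc_{\omega,B}$.

\section{Tilts, two slopes, and a weight function}\label{sec:tilts}

This section does not involve the Fourier--Mukai transform. We begin with the formal part of the argument.

\begin{lem}\label{lem:tilt}
Let $(Z,\Pc)$ be a stability condition and let $\Ac=\Pc(a,a+1]$, where $-1<a<0$. Suppose that $Z$ is a stability function on a heart $\Bc$ satisfying
\begin{equation}\label{eq:between}
D^{\le0}_\Bc\subset D^{\le0}_\Ac\subset D^{\le1}_\Bc .
\end{equation}
Then $\Bc=\Pc(0,1]$.
\end{lem}

\begin{proof}
Taking right orthogonals in \eqref{eq:between} gives $D_\Bc^{\ge1}\supset D_\Ac^{\ge1}\supset D_\Bc^{\ge2}$. Hence $\Ac\subset D^{[0,1]}_\Bc$ and $\Bc\subset D^{[-1,0]}_\Ac$. Every $E\in\Ac$ therefore fits in a triangle $E_0\to E\to E_1$ with $E_j\in\Bc[-j]$. This is a short exact sequence in $\Ac$, because $\Hc_\Ac^{-1}(E_0)\cong\Hc_\Ac^{-2}(E_1)=0$ and $\Hc^1_\Ac(E_1)\cong\Hc^2_\Ac(E_0)=0$.

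Phases in $\Ac$ lie in $(-1,1)$, and $Z$ is a stability function on $\Bc$. So $\phi(E_0)>0$ if $E_0\ne0$, and $\phi(E_1)\le0$ if $E_1\neq0$. If $E$ is semistable, it follows that $E=E_0$ when $\phi(E)>0$, and $E=E_1$ when $\phi(E)\le0$. Thus $\Pc(0,1]\subset\Bc$, and nested hearts are equal.
\end{proof}

\subsection{Pinched sheaves}
Let $\nu_0,\nu_1$ be slope functions. We say that a torsion-free sheaf $E$ is \emph{pinched by} $(\nu_0,\nu_1)$ if $\nu_0\le0$ on its nonzero subsheaves and $\nu_1\ge0$ on its nonzero torsion-free quotients. Write $\nu_t=(1-t)\nu_0+t\nu_1$.

\begin{lem}\label{lem:filt}
A sheaf $E$ pinched by $(\nu_0,\nu_1)$ has a finite filtration with torsion-free factors, in which each factor $A$ is $\nu_t$-semistable with $\nu_t(A)=0$ for some $t\in[0,1]$ depending on $A$. In particular, $\nu_0(A)\nu_1(A)\le0$.
\end{lem}

\begin{proof}
We induct on the rank, and may assume $E\neq 0$. By (S1), the function
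\[
h(t)=\max_{0\ne A\subset E}\nu_t(A)
\]
is finite on $[0,1]$. As a supremum of affine functions it is convex and lower semicontinuous, hence continuous. Since $h(0)\le0\le\nu_1(E)\le h(1)$, we have $h(t)=0$ for some $t$. By (S1), there is a $\nu_t$-semistable subsheaf $A\ne 0$ with $\nu_t(A)=0$ and $E/A$ torsion-free.

A subsheaf of $E/A$ with $\nu_t>0$ would have a preimage in $E$ with $\nu_t>0$, contradicting $h(t)=0$. Also, quotients of $E/A$ are quotients of $E$. So $E/A$ is pinched by $(\nu_t,\nu_1)$, and the induction hypothesis applies to it.
\end{proof}

\subsection{The weight function}\label{para:weight}
Let $f$ be a nonzero nef divisor with $f^2=0$, and let $\omega,B$ be as in \ref{para:sigma}, so that $\omega f>0$. The value of $Z_{\omega,B}$ on the Chern character $(0,f,0)$ is $Bf+i\omega f$. Writing $z\wedge w=\Re z\,\Im w-\Im z\,\Re w$, we define an additive function on $K(X)$ by
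\[
S_{\omega,B}(E)=Z_{\omega,B}(E)\wedge(Bf+i\omega f)=(\omega f)\,\Re Z_{\omega,B}(E)-(Bf)\,\Im Z_{\omega,B}(E).
\]

\begin{lem}\label{lem:weight}
If $E\ne0$ is pinched by $(\mu_f,\mu_{\omega,B})$ or by $(\mu_{\omega,B},\mu_f)$, then $S_{\omega,B}(E)>0$.
\end{lem}

\begin{proof}
It suffices to prove $S_{\omega,B}(A)>0$ for each factor $A$ in Lemma \ref{lem:filt}. Put $\xi=\ch_1^B(A)/\rk A$, so that $\mu_{\omega,B}(A)=\omega\xi$ and $\mu_f(A)=f\xi+Bf$. The divisor $\xi-\frac{\omega\xi}{\omega f}f$ is orthogonal to $\omega$, so its square is nonpositive by the Hodge index theorem. That is, $(\omega f)\xi^2\le2(\omega\xi)(f\xi)$. By (S2), we also have $\ch_2^B(A)/\rk A\le\xi^2/2$. Therefore
\begin{align*}
\frac{S_{\omega,B}(A)}{\rk A}&\ge\tfrac12(\omega f)(\omega^2-\xi^2)-(Bf)(\omega\xi)\\
&\ge\tfrac12(\omega f)\,\omega^2-\mu_{\omega,B}(A)\,\mu_f(A)>0.\qedhere
\end{align*}
\end{proof}

\section{Preliminaries on elliptic fibrations}\label{sec:ell}

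\subsection{The transforms $\Phi,\whPhi$}
From now on, $X\to C$ is a Weierstra{\ss} elliptic surface: a flat morphism to a smooth curve, with integral fibers of arithmetic genus $1$ and a section $\Theta$. Let $f$ be the fiber class and put $e=-\Theta^2$. Let $\Phi$ be the Fourier--Mukai transform given by the normalised relative Poincar\'e sheaf. By \cite[Sections 6.2.3 and 6.2.6]{FMNT}, there is a second transform $\whPhi$ such that the following hold.
\begin{itemize}
\item[(F1)] $\whPhi\Phi\cong[-1]\cong\Phi\whPhi$.
\item[(F2)] For a sheaf $E$, the sheaves $\Phi^iE=H^i(\Phi E)$ and $\whPhi^iE=H^i(\whPhi E)$ vanish unless $i=0,1$.
\item[(F3)] $\ch_0(\Phi E)=\ch_0(\whPhi E)=f\ch_1(E)$ for all $E$, and $\ch(\Phi\OO_x)=\ch(\whPhi\OO_x)=(0,f,0)$.
\end{itemize}
These properties are symmetric in $\Phi$ and $\whPhi$. They are all that Theorem \ref{thm:main} uses about the two functors.

\subsection{Formal consequences}\label{para:formal}
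By (F2), $\Phi^0$ is left exact and $\Phi^1$ is right exact. Moreover, for $E\in D^{\le0}$ we have
\begin{equation}\label{eq:top}
\Phi E\in D^{\le1}\quad\text{and}\quad H^1(\Phi E)\cong\Phi^1(H^0E).
\end{equation}
The same holds for $\whPhi$. We record two consequences.
\begin{itemize}
\item[(a)] For every sheaf $M$, we have $\whPhi^1\Phi^1M\cong H^1(\whPhi\Phi M[1])\cong H^1(M)=0$.
\item[(b)] Let $\ol\Bc,\Bc$ be the tilts of $\Coh(X)$ at torsion classes $\ol\Tc,\Tc$. If $\Phi^1\ol\Tc\subset\Tc$ and $\whPhi^1\Tc\subset\ol\Tc$, then $\Ac=\Phi\ol\Bc$ and $\Bc$ satisfy \eqref{eq:between}.
\end{itemize}
For (b), note that \eqref{eq:aisle} and \eqref{eq:top} give $\Phi D^{\le0}_{\ol\Bc}\subset D^{\le1}_\Bc$ and $\whPhi D^{\le0}_\Bc\subset D^{\le1}_{\ol\Bc}$. Applying $\Phi[1]$ to the second inclusion gives $D^{\le0}_\Bc\subset\Phi D^{\le0}_{\ol\Bc}$.

\section{Elliptic surfaces: Bridgeland stability}\label{sec:Bri}

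In this section, $\olw,\omega$ are ample divisors and $\olB,B$ are arbitrary divisors on $X$.

\begin{prop}\label{prop:key}
If \eqref{eq:num} holds for some $T\in\GLtr$, then
\[
\Phi^1\Tc_{\olw,\olB}\subset\Tc_{\omega,B}\quad\text{and}\quad\whPhi^1\Tc_{\omega,B}\subset\Tc_{\olw,\olB}.
\]
\end{prop}

\begin{proof}
Equation \eqref{eq:num} is equivalent to $Z_{\olw,\olB}\circ\whPhi=-T^{-1}Z_{\omega,B}$, and $-T^{-1}\in\GLtr$. By symmetry, it is enough to prove the first inclusion. Let $M\in\Tc_{\olw,\olB}$, and suppose that $\Phi^1M$ has a nonzero quotient $G\in\Fc_{\omega,B}$. By \ref{para:formal}(a) and right exactness, $\whPhi^1G=0$. Hence $E=\whPhi G$ is a nonzero sheaf with $\Phi E\cong G[-1]$. Consider the exact sequence
\[
0\to E'\to E\to E''\to0,\qquad E'\in\Tc_{\olw,\olB},\quad E''\in\Fc_{\olw,\olB}.
\]

\emph{$E'$ is pinched by $(\mu_f,\mu_{\olw,\olB})$.} Every subsheaf $A\subset E$ has $\Phi^0A=0$, so
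\[
f\ch_1(A)=-\rk\Phi^1A\le0
\]
by (F3). If $A$ is torsion, then $f\ch_1(A)\ge0$, so $\Phi^1A$ is torsion too. As $G$ is torsion-free, we then have $\Hom(A,E)\cong\Hom(\Phi^1A,G)=0$, and $A=0$. Thus $E'$ is torsion-free and its nonzero subsheaves have $\mu_f\le0$. The condition on quotients holds because $E'\in\Tc_{\olw,\olB}$.

\emph{$E''$ is pinched by $(\mu_{\olw,\olB},\mu_f)$.} The composite $\Phi M\to(\Phi^1M)[-1]\to G[-1]\cong\Phi E$ is the transform of a morphism $\psi:M\to E$, and $\Phi^1\psi$ is surjective. Since $M\in\Tc_{\olw,\olB}$, the morphism $\psi$ factors through $E'$. So $\Phi^1E'\to\Phi^1E$ is surjective, which means that $\Phi^1E''=0$. Every quotient $Q$ of $E''$ then has $\Phi^1Q=0$, and
\[
f\ch_1(Q)=\rk\Phi^0Q\ge0.
\]
Torsion-freeness and the condition on subsheaves hold because $E''\in\Fc_{\olw,\olB}$.

Lemma \ref{lem:weight} now gives $S_{\olw,\olB}(E)=S_{\olw,\olB}(E')+S_{\olw,\olB}(E'')>0$. On the other hand, by (F3), \eqref{eq:num} and (F1),
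\begin{align*}
(\det T)\,S_{\olw,\olB}(E)&=TZ_{\olw,\olB}(E)\wedge TZ_{\olw,\olB}(\whPhi\OO_x)\\
&=Z_{\omega,B}(G[-1])\wedge Z_{\omega,B}(\OO_x[-1])=\Im Z_{\omega,B}(G)\le0.
\end{align*}
This is a contradiction.
\end{proof}

When \eqref{eq:num} holds, $T$ sends $-1=Z_{\olw,\olB}(\OO_x)$ to $Bf+i\omega f$, which has positive imaginary part. So $T$ has a unique lift $(T,g)\in\wtGL$ with $0<g(1)<1$.

\begin{thm}\label{thm:main}
Suppose that \eqref{eq:num} holds for some $T\in\GLtr$, and let $(T,g)$ be the lift with $0<g(1)<1$. Then
\[
\Phi\cdot\sigma_{\olw,\olB}=\sigma_{\omega,B}\cdot(T,g).
\]
In particular, an object $E\in D^b(X)$ is $\sigma_{\olw,\olB}$-semistable (resp.\ stable) if and only if $\Phi E$ is $\sigma_{\omega,B}$-semistable (resp.\ stable).
\end{thm}

\begin{proof}
The stability condition $\Phi\cdot\sigma_{\olw,\olB}\cdot(T,g)^{-1}$ has central charge $Z_{\omega,B}$. Its slicing $\Pc$ satisfies $\Pc(a,a+1]=\Phi\Bc_{\olw,\olB}$, where $a=g(0)\in(-1,0)$. By Proposition \ref{prop:key} and \ref{para:formal}(b), Lemma \ref{lem:tilt} applies with $\Bc=\Bc_{\omega,B}$. Hence $\Pc(0,1]=\Bc_{\omega,B}$, and this stability condition is $\sigma_{\omega,B}$.
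\end{proof}

\subsection{Lo's families}\label{para:families}
Fix $m>0$ such that $\Theta+kf$ is ample for all $k\ge m$. For $\alpha,\beta,u,v\in\RR_{>0}$ and $l,q\in\RR$, put
\[
\olw=\tfrac\beta\alpha(\Theta+mf)+\beta f,\qquad\olB=lf,\qquad\omega=u(\Theta+mf)+vf,\qquad B=qf.
\]
The relations imposed in \cite{Lo} are
\begin{equation}\label{eq:rel}
l=q+\tfrac e2,\qquad
\tfrac{\beta^2}{\alpha^2}\left(m+\alpha-\tfrac e2\right)=m+\tfrac vu-e,\qquad
\left(m-\tfrac e2\right)u^2+uv=m+\alpha-e.
\end{equation}

\begin{cor}[{cf.\ \cite[Theorem 11.7]{Lo}}]\label{cor:Lo}
If \eqref{eq:rel} holds, then \eqref{eq:num} and the conclusions of Theorem \ref{thm:main} hold with
\[
T=\begin{pmatrix}\alpha/\beta&0\\0&u\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad g(\phi)=\phi-\tfrac12\quad\text{for }\phi\in\tfrac12\ZZ.
\]
\end{cor}

\begin{proof}
Write $(n,d,c,s)$ for the values of $(\ch_0,f\ch_1,\Theta\ch_1,\ch_2)$ on $E$. By \cite[(6.21)]{FMNT}, their values on $\Phi E$ are
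\[
\left(d,\ -n,\ s-\tfrac e2d+en,\ -c-ed+\tfrac e2n\right).
\]
Put $\gamma=m+\frac vu-e$ and $\epsilon=m+\alpha-e$. The last two relations in \eqref{eq:rel} say that $\olw^2/2=\gamma$ and $\omega^2/2=\epsilon$. Together with $l=q+\frac e2$, they give
\begin{align*}
Z_{\olw,\olB}(E)&=(-s+ld+\gamma n)+i\tfrac\beta\alpha\bigl(c+(e+\epsilon)d-ln\bigr),\\
Z_{\omega,B}(\Phi E)&=\bigl(c+(e+\epsilon)d-ln\bigr)-iu\,(-s+ld+\gamma n).
\end{align*}
This is \eqref{eq:num}. The values of $g$ are as stated because $T$ turns each half-axis clockwise by a right angle.
\end{proof}

\begin{rem}
In \cite[Theorem 11.7]{Lo}, the numbers $m+\alpha$ and $l$ are assumed to be integers, and the equation is printed with $[1]\circ\Phi$ in place of $\Phi$. The shift is a misprint: under the conventions of \ref{para:stab}, which are those of \cite{Lo}, it makes the two central charges differ by a sign, and the proof given there yields the equation above. To keep the shift, replace $(T,g)$ by $(-T,g+1)$. The assertion about semistable and stable objects is unaffected.
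\end{rem}

\section{Applications: polynomial stability}\label{sec:poly}

Proposition \ref{prop:key} holds for every member of the families in \ref{para:families}, so we can let $v$ tend to infinity in it.

\subsection{Polynomial stability conditions}
Following \cite{Bayer} and \cite[Section 4]{Lo}, we now allow central charges to take values in convergent complex Laurent series in $1/v$. A phase is the germ at $v=+\infty$ of a continuous function $\phi$ with $z(v)\in\RR_{>0}e^{i\pi\phi(v)}$ for some nonzero such series $z$. All inequalities are read for $v\gg0$. Phases are totally ordered, since they have finite limits and $\Im(z_1/z_2)$ has constant sign for $v\gg0$.

The relation between hearts and slicings recalled in \ref{para:stab} is formal and holds for these phases as well; see \cite[Proposition 2.3.3]{Bayer}. The proof of Lemma \ref{lem:tilt} uses nothing else about stability, so that lemma holds for polynomial stability conditions.

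\subsection{$Z_l$-stability and $Z^l$-stability}
Fix $m,\alpha,l,q$ as in \ref{para:families}, with $l=q+\frac e2$. Ampleness of $\Theta+mf$ gives $m>e$ and $m>\frac e2$. With $\epsilon=m+\alpha-e$, the positive solution of \eqref{eq:rel} is
\[
u=\frac{2\epsilon}{v+\sqrt{v^2+(4m-2e)\epsilon}},\qquad\beta=\alpha\sqrt{\frac{m-e+v/u}{m+\alpha-e/2}}.
\]
Both are convergent Laurent series in $1/v$, and $v/u$ and $\beta$ tend to infinity with $v$. Let $Z_l=Z_{\olw,\olB}$ and $Z^l=Z_{\omega,B}$, regarded as Laurent series. The pair $(T,g)=(T_v,g_v)$ of Corollary \ref{cor:Lo} now depends on $v$. It defines an order-preserving bijection $\Gamma$ of phases by $(\Gamma\phi)(v)=g_v(\phi(v))$.

Let $\Coh^p$ be the tilt of $\Coh(X)$ at the class of torsion sheaves. By \cite[Theorem 3.2.2, Proposition 4.1]{Bayer}, there is a polynomial stability condition $(Z_l,\Pc_l)$ with $\Pc_l(\frac14,\frac54]=\Coh^p$, the large volume limit. (Its usual parameter is $\beta$, and substituting $\beta=\beta(v)$ preserves the order of phases.) For $Z^l$, the heart considered in \cite{LLM,Lo} is $\Bc^l=\langle\Fc^l[1],\Tc^l\rangle$, where
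\[
\Tc^l=\{F:F\in\Tc_{\omega,B}\text{ for }v\gg0\},\qquad\Fc^l=\{F:F\in\Fc_{\omega,B}\text{ for }v\gg0\}.
\]
For completeness, we check that it is a heart.

\begin{lem}\label{lem:limit}
$(\Tc^l,\Fc^l)$ is a torsion pair in $\Coh(X)$.
\end{lem}

\begin{proof}
It is enough to show that the $\Tc_{\omega,B}$-part $F_v$ of a sheaf $F$ is independent of $v\gg0$, and we may assume that $F$ is torsion-free. For $A\subset F$, put
\[
\delta_v(A)=\tfrac1u\,\omega\,\ch_1^B(A)=(\Theta+mf)\ch_1^B(A)+\tfrac vu\,f\ch_1(A).
\]
We have $\delta_v(A)\le\delta_v(A\cap F_v)\le\delta_v(F_v)$. For saturated $A$, the second inequality is strict unless $F_v\subset A$. So $F_v$ is the smallest saturated subsheaf maximising $\delta_v$.

By (S1), the number $(\Theta+mf)\ch_1^B(A)$ and the integer $f\ch_1(A)$ are bounded above as $A$ varies. For large $v/u$, the maximisers of $\delta_v$ are therefore obtained by first maximising $f\ch_1$ and then maximising $(\Theta+mf)\ch_1^B$. This description does not involve $v$.
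\end{proof}

\begin{thm}[{cf.\ \cite[Section 10]{Lo}}]\label{thm:poly}
There is a polynomial stability condition $(Z^l,\Pc^l)$ with $\Pc^l(0,1]=\Bc^l$, and it satisfies
\[
\Phi\,\Pc_l(\phi)=\Pc^l(\Gamma\phi)\quad\text{for every phase }\phi.
\]
In particular, $E$ is $Z_l$-semistable (resp.\ stable) if and only if $\Phi E$ is $Z^l$-semistable (resp.\ stable).
\end{thm}

\begin{proof}
Since $\olw$ moves along a ray, $\ol\Tc=\Tc_{\olw,\olB}$ and $\ol\Bc=\Bc_{\olw,\olB}$ do not depend on $v$, and $Z_l$ is a stability function on $\ol\Bc$. As $\ol\Tc$ contains all torsion sheaves, \eqref{eq:aisle} shows that $\Ac=\Coh^p[-1]=\Pc_l(-\frac34,\frac14]$ and $\ol\Bc$ satisfy \eqref{eq:between}. By Lemma \ref{lem:tilt}, $\Pc_l(0,1]=\ol\Bc$.

Define $\Pc^l$ by the displayed formula. By \eqref{eq:num}, the pair $(Z^l,\Pc^l)$ is a polynomial stability condition, and $\Pc^l(-\frac12,\frac12]=\Phi\ol\Bc$. Each object of $\Bc^l$ lies in $\Bc_{\omega,B}$ for $v\gg0$, so $Z^l$ is a stability function on $\Bc^l$. Proposition \ref{prop:key}, applied for each $v$, gives $\Phi^1\ol\Tc\subset\Tc^l$ and $\whPhi^1\Tc^l\subset\ol\Tc$. By \ref{para:formal}(b) and Lemma \ref{lem:tilt}, we conclude that $\Pc^l(0,1]=\Bc^l$.
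\end{proof}

\end{document}
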